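\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\iso}{x^{\mathrm{iso}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Exact Speed Limit for Average-Preserving Protocols\\ over Time-Varying Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how fast $n$ agents can compute an average over a graph that is connected in every round but changes arbitrarily. On a fixed graph, memory reduces the time from order $n^2$ to order $n$. We show that on time-varying graphs no such acceleration is possible for any protocol that preserves the average when links fail. With one exchange per round, the optimal worst-case contraction after $T$ rounds on time-varying paths is exactly $\cos^T(\pi/n)$, and plain memoryless averaging attains it. The lower bound allows nonlinear updates, unlimited memory and message size, identifiers, and shared randomness, and its graph sequence is fixed before any coin is tossed. If each graph lasts for $R\ge2$ exchanges and the average may drift by a small amount $\theta$, the optimal number of exchanges for constant accuracy is $\Theta(\min\{n^2/R,\,n/\theta\})$. We also show that distributing $n$ tokens without copying them, with high probability against an oblivious adversary, takes $\Theta(n^2\log n)$ rounds. This answers a question of Augustine, Avin, Liaee, Pandurangan and Rajaraman. The proof uses an auxiliary variable analogous to the tracker of the DIGing algorithm.
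\end{abstract}

\section{Introduction}

We study the distributed computation of the average
\begin{equation}\label{eq:avg}
\bar a=\frac1n\sum_{i=1}^n a_i,
\end{equation}
where $a_i$ is known only to agent $i$, and the agents communicate over an undirected graph that may change from round to round. Problem \eqref{eq:avg} is the communication step of many methods for decentralized optimization and estimation \cite{NOR}. When the $a_i$ are workloads or shares of a resource, it is the problem of load balancing.

The standard protocols keep the sum of the agents' values constant, whichever links happen to be present. For physical quantities this is unavoidable. For estimates it is what keeps the limit correct when links fail. The best known worst-case time for such protocols on time-varying graphs is quadratic in $n$, although information crosses the network in $n-1$ rounds. We prove that the quadratic time cannot be improved.

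\subsection{Literature Review}

Averaging in $O(n^2\log(1/\varepsilon))$ rounds on time-varying graphs goes back to \cite{NOOT}. Olshevsky and Tsitsiklis \cite{OT} proved a quadratic lower bound for smooth memoryless updates. They asked whether nonsmooth updates, memory, or switching among update rules can do better. For a \emph{fixed} graph the answer is yes: building on second-order diffusion \cite{MGS}, Olshevsky \cite{Ol} obtained linear time with one extra variable per agent. That argument needs the same matrix in every round, and the time-varying case has remained open.

A second line of work measures complexity by the condition number $\chi$ of the graph Laplacians. The dependence is $\sqrt\chi$ on fixed graphs \cite{Scaman} and $\chi$ on time-varying ones \cite{Kovalev}. References \cite{Metelev,WAVE} study slowly varying networks, and \cite{WAVE} accelerates consensus by working in windows. The lower bounds of \cite{Kovalev,Metelev} count the rounds that information needs to cross the network, which is never more than $n-1$. They do not exclude linear-time averaging on paths, where $\chi=\Theta(n^2)$.

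In distributed computing, dynamic networks were formalized in \cite{KLO}. Quadratic bounds are known for load balancing by matchings, with an adversary that rebuilds the network from the current loads \cite{DFGN,GMPS}. Augustine et al.\ \cite{AALPR} consider an \emph{oblivious} adversary, which fixes the graphs before the algorithm tosses its coins. Their centralized gossip algorithm uses a routine that spreads $n$ tokens from one agent over all $n$ agents without making copies. They leave the distributed complexity of this routine open. We know of no earlier superlinear lower bound that covers all momentum methods, or all randomized token-moving algorithms against an oblivious adversary.

We take the notion of a tracker from the work of Nedi\'c, Olshevsky and Shi \cite{NOS} on the DIGing algorithm. Following \cite{ZM}, DIGing carries a \emph{tracking variable} that changes only by mixing and by local differences, so that its network sum is known exactly. Its analysis passes exponentially weighted bounds along a chain of ``arrows''. We use an analogous variable, and the same arrow notation, to bound an error from below.

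Several other ingredients have precedents. A line that is reordered against the algorithm appears in \cite{DFGN}. Our potential is related to the curve of partial sums of Lov\'asz and Simonovits \cite{LS}, who use it for upper bounds. The number $\cos(\pi/n)$ is the rate of the fastest symmetric Markov chain on a path \cite{BDSX}. The trade-off between speed and drift resembles the one found by Varghese and Lynch \cite{VL} for coordinated attack, and our protocol with drift uses their information levels.

\subsection{Summary of Contributions}

We settle the time-varying version of the question of \cite{OT} for all protocols that preserve the average. With one exchange per round, none of them has a better worst case on time-varying paths than plain averaging, at any horizon. On general connected graphs, with $R\geq 2$ exchanges per graph, the optimal number of rounds is $\Theta((n/R)^2\log(1/\varepsilon))$.

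We then determine, up to constants, what is gained by letting the average drift by $\theta$ when links fail. In particular, for constant $R$ and constant accuracy, the time stays quadratic as long as the error in the \emph{sum} is bounded by a constant.

Finally, we resolve the question of \cite{AALPR}, and we derive quadratic lower bounds for routing a single packet, for dynamic average tracking, and for linear decentralized gradient methods.

Some restriction on the drift is necessary, since flooding with long messages solves \eqref{eq:avg} in $n-1$ rounds when connectivity is guaranteed. We claim nothing about protocols whose drift is of the order of the inputs.

\subsection{Paper Organization}

Section~\ref{sec:model} describes the model. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:upper} gives the matching protocols. Section~\ref{sec:tokens} treats indivisible tokens. Section~\ref{sec:opt} treats tracking and optimization, and Section~\ref{sec:concl} concludes.

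\subsection{Notation}

We write $\one$ for the all-ones vector, $e_i$ for the $i$-th unit vector, and $\|\cdot\|$ for the Euclidean norm. A \emph{path} always passes through all $n$ agents. The horizon is $T\ge1$ rounds, and each round contains $R\ge1$ exchanges of messages. To avoid rounding we assume that
\[
m=\frac nR\ \text{ is an integer with }m\ge3,\qquad\text{and we set}\qquad \lambda=\cos\frac{\pi}{m}.
\]
For $R=1$ this only requires $n\ge3$. We will use $\lambda\ge1/2$, $1-\lambda\le\pi^2/(2m^2)$, and $\lambda\ge e^{-\pi^2/m^2}$. The last inequality follows from $\tan t\le2t$ on $[0,\pi/3]$.

\section{Distributed Averaging over Time-Varying Graphs}\label{sec:model}

\subsection{The Class of Protocols}

In round $k=0,\ldots,T-1$ the agents communicate over a graph $G(k)$. The sequence of graphs is deterministic. Agent $i$ has a state $\xi_i(k)$ in an arbitrary set.

\begin{assumption}[\textbf{Locality}]\label{ass:local}
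The agents know $n$, $R$, $T$ and their own indices, and they share a random seed. The state $\xi_i(0)$ is a function of the seed and of $a_i$. The \emph{view} of agent $i$ in round $k$ consists of
\begin{itemize}
\item[(i)] the edges of $G(k)$ that have an endpoint within distance $R-1$ of $i$, and
\item[(ii)] the states $\xi_j(k)$ of the agents $j$ within distance $R$ of $i$ in $G(k)$.
\end{itemize}
The state $\xi_i(k+1)$ is a function of the seed and of this view. The output $x_i(T)\in\mathbb R$ is a function of $\xi_i(T)$ and has finite expectation. All these functions may depend on $i$ and $k$.
\end{assumption}

The view is everything an agent can learn in $R$ exchanges of unbounded messages, if it discovers its neighbors in the first exchange. Private coins can be taken from the seed. Assumption~\ref{ass:local} is in force throughout.

\begin{assumption}[\textbf{Drift at most $\theta$}]\label{ass:drift}
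For every input $a\in[-1,1]^n$ and every sequence of graphs, connected or not,
\[
\Big|\frac1n\sum_{i=1}^n\E x_i(T)-\bar a\Big|\le\theta .
\]
\end{assumption}

We call a protocol \emph{conservative} if Assumption~\ref{ass:drift} holds with $\theta=0$. The condition concerns only the final output, and only its expectation.

Speed is measured on connected graphs alone. The \emph{error} of a protocol on a class of connected graphs is the supremum of
\[
\frac{\E\|x(T)-\bar a\one\|}{\|a-\bar a\one\|}
\]
over nonconstant $a\in[-1,1]^n$ and over all sequences of graphs from the class.

\subsection{Relation to Some of the Existing Approaches}

Every iteration $x(k+1)=W(k)x(k)$ with $x(0)=a$ and $\one^\top W(k)=\one^\top$ is conservative. Adding a momentum term $\beta_k(x(k)-x(k-1))$ keeps it so. The class therefore contains the methods of \cite{NOOT,MGS,Ol} and Chebyshev acceleration. It contains every algorithm that moves load along edges. It also contains every resource allocation method whose iterates always satisfy the budget constraint, such as that of \cite{DO}. Metropolis weights need $R=2$, because degrees must be learned before they are sent.

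\section{Lower Bound Analysis}\label{sec:lower}

Until Theorem~\ref{thm:main} we fix a protocol and an arbitrary input, and we do not use Assumption~\ref{ass:drift}. Let $\iso$ be the expected output when all graphs are empty. Let $\Delta$ be the supremum, over pairs of graph sequences, of the difference between the two values of $\one^\top\E x(T)$. We assume that $\Delta$ is finite.

\subsection{Sketch of the Main Idea}

Consider a conservative protocol with $n=3$, $R=T=1$ and $a=(1,-\frac12,-\frac12)$, in which isolated agents keep their inputs. If $\{2,3\}$ is the only edge, the outputs of agents 2 and 3 add up to $-1$. One of them, say that of agent 3, is then at most $-\frac12$. On the path $1$--$2$--$3$, agent 3 has the same view and gives the same output. As the three outputs add up to zero, $\|x(1)\|\ge\frac12\|a\|$.

To repeat this argument over many rounds, we need a variable that moves only along edges that are present. The agents' estimates will not do. A momentum method, for instance, keeps moving value along an edge long after the edge has gone.

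We therefore attach a tracking variable to the protocol. We let $y_i(k)$ be the expected final output of agent $i$ if communication is cut off during round $k$. This counts every future transfer to which the agent is already committed. Like the tracker of DIGing, $y$ changes only by local mixing and by local source terms $s$. We establish the arrows
\begin{equation}\label{eq:arrows}
\Delta\ \to\ s\ \to\ y\ \to\ \E x(T).
\end{equation}
The first arrow bounds the exponentially weighted sources by $\Delta$. The second shows that, apart from the sources, a suitable component of $y$ shrinks by at most the factor $\lambda$ per round. The last is the identity $y(T)=\E x(T)$.

\subsection{The Graph Sequence and Its Tracker}

An \emph{arrangement} places the agents at positions $1,\ldots,n$. Its \emph{cell} $j$, for $1\le j\le m$, is the set of agents at positions $(j-1)R+1,\ldots,jR$. Cells with other indices are empty. Define the set of \emph{events}
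\[
\Q=\{(k,c):\ 0\le k\le T,\ \ 0\le c\le m,\ \ c\equiv k \bmod 2\}.
\]

We start from any arrangement $\sigma(-1)$ and put $y(-1)=\iso$. For $k=0,\ldots,T$ we perform the following steps.

\begin{enumerate}
\item For each $(k,c)\in\Q$, the \emph{block} $\Bl(k,c)$ is the union of cells $c$ and $c+1$ of $\sigma(k-1)$. These blocks partition the agents. The \emph{inner edges} of round $k$ join consecutive agents of the same block.
\item Let $y(k)$ be the expected output at time $T$ when rounds $0,\ldots,k-1$ use the graphs $G(0),\ldots,G(k-1)$, round $k$ uses only its inner edges, and all later graphs are empty. For $k=T$ there is no round $k$, so $y(T)=\E x(T)$, and the construction stops.
\item For each $(k,c)\in\Q$ with $0<c<m$, reverse the order of the agents in $\Bl(k,c)$ if the sum of $y(k)$ over cell $c$ is smaller than its sum over cell $c+1$. Call the new arrangement $\sigma(k)$, and let $G(k)$ be the path that visits the agents in this order.
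\end{enumerate}

A reversal does not change the inner edges, so they all belong to $G(k)$. Each remaining edge of $G(k)$ joins cell $c$ to cell $c+1$ of $\sigma(k)$ for some $0<c<m$ with $c\not\equiv k$. We call it the \emph{junction at $c$}. The construction uses only expectations, so the paths do not depend on the seed.

Let $Y_j(k)$ be the sum of $y(k)$ over cell $j$ of $\sigma(k)$. Step 3 ensures that
\begin{equation}\label{eq:order}
Y_c(k)\ge Y_{c+1}(k)\qquad\text{for }(k,c)\in\Q\text{ with }k<T\text{ and }0<c<m .
\end{equation}
We define the \emph{sources} and the \emph{test vectors} by
\[
s(k,c)=\sum_{i\in\Bl(k,c)}\big(y_i(k)-y_i(k-1)\big),
\qquad
h_i(k)=\cos\frac{\pi c}{m}\quad\text{for } i\in\Bl(k,c).
\]

The vector $h(k)$ is constant on cells. A block with $0<c<m$ has two cells, and a block with $c\in\{0,m\}$ has one. Hence the $m$ cell values are the numbers $\cos(\pi c/m)$ with $0\le c<2m$ and $c\equiv k$. These are the cosines of $m\ge3$ equally spaced angles, so
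\begin{equation}\label{eq:h}
\one^\top h(k)=0,\qquad \|h(k)\|^2=n/2,\qquad \|h(k)\|_\infty\le1 .
\end{equation}

\subsection{The Establishment of Each Arrow}

We first show that $y$ is a tracking variable. Say that the event $(k,c)$ \emph{owns} the inner edges of $\Bl(k,c)$ in round $k$ and the junction at $c$ in round $k-1$, as far as these exist. Every edge of every $G(k)$ has exactly one owner, and both its endpoints lie in the owner's block.

A set $\Omega\subseteq\Q$ is \emph{closed} if, together with $(k,c)$, it contains those of $(k-1,c-1)$ and $(k-1,c+1)$ that belong to $\Q$. The \emph{$\Omega$-run} is the run of the protocol in which only the edges owned by $\Omega$ are present. The $\Q$-run is the run on the paths. The run that defines $y(k)$ is the $\Omega$-run for the set of all events with first coordinate at most $k$.

Let $q_i(k)$ be the event with first coordinate $k$ whose block contains agent $i$. For $k\ge1$ we have
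\[
\Bl(k,c)\subseteq\Bl(k-1,c-1)\cup\Bl(k-1,c+1),
\]
where blocks that do not exist are empty. So for closed $\Omega$ there is a number $k_i(\Omega)\ge-1$ such that $q_i(k)\in\Omega$ exactly when $k\le k_i(\Omega)$.

\begin{lemma}[\textbf{The tracking identity}]\label{lem:track}
For every closed $\Omega$, the expected output of agent $i$ in the $\Omega$-run is $y_i(k_i(\Omega))$. Consequently the expected sum $\Sigma(\Omega)$ of the outputs satisfies
\begin{equation}\label{eq:track}
\Sigma(\Omega)=\one^\top\iso+\sum_{(k,c)\in\Omega}s(k,c).
\end{equation}
\end{lemma}

\begin{proof}
Fix the seed. We claim that if $(k,c)\in\Omega$, then every agent of $\Bl(k,c)$ has the same state at time $k$ in the $\Omega$-run as in the $\Q$-run. This is clear for $k=0$.

Let $k\ge1$. The block consists of cells $c$ and $c+1$ of $\sigma(k-1)$. Every agent within distance $R$ of it in $G(k-1)$ lies in cells $c-1,\ldots,c+2$, that is, in $\Bl(k-1,c-1)\cup\Bl(k-1,c+1)$. The edges of $G(k-1)$ within this union are the inner edges of these two blocks and the junction at $c$. Their owners are in $\Omega$. By induction, the agents of this union have the same states at time $k-1$ in both runs. Hence the agents of $\Bl(k,c)$ have the same views in round $k-1$ in both runs, and the claim follows.

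Now fix $i$ and put $k=k_i(\Omega)$. If $k=T$, the claim shows that the output of $i$ is that of the $\Q$-run. If $k=-1$, agent $i$ is always isolated.

In the remaining case, write $q_i(k)=(k,c)$ and consider round $k$. All inner edges of $\Bl(k,c)$ are present. The block meets at most two junctions. A junction that touches the cell of $\sigma(k)$ containing $i$ is owned by $q_i(k+1)\notin\Omega$, so it is absent. A junction at the far end of the other cell has both endpoints at distance at least $R$ from $i$, so it is not in the view.

The view of $i$ therefore contains only inner edges and agents of $\Bl(k,c)$. By the claim, it coincides with the view of $i$ in the run that defines $y(k)$. In both runs $i$ is isolated after round $k$, because its later edges are owned by events $q_i(k')$ with $k'>k$. So its output is the same in both runs.

Taking expectations proves the first statement. To obtain \eqref{eq:track}, write
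\[
y_i(k_i(\Omega))=y_i(-1)+\sum_{k:\ q_i(k)\in\Omega}\big(y_i(k)-y_i(k-1)\big),
\]
sum over $i$, and group the terms by event.
\end{proof}

If $\Delta=0$, Lemma~\ref{lem:track} forces every source to vanish. For $\Delta>0$, bounding the sources one at a time would be too crude. The next lemma uses all closed sets together.

\begin{lemma}[\textbf{The first arrow $\Delta\to s$}]\label{lem:first}
Let $w(k,c)=\lambda^{T-k}\cos(\pi c/m)$. Then
\[
\Big|\sum_{(k,c)\in\Q}w(k,c)\,s(k,c)\Big|\le\Big(2+\frac{\pi T}{m}\Big)\Delta .
\]
\end{lemma}

\begin{proof}
Define
\[
\psi(k,c)=1+\sin\frac{\pi}{m}\sum_{j=0}^{T-k-1}\lambda^j,
\qquad \phi=\psi+w .
\]
Both functions take values in $[0,M]$, where $M=2+\pi T/m$. The function $\psi$ depends only on $k$ and is nonincreasing in $k$. By the addition formula for the cosine,
\[
\phi(k,c)-\phi(k+1,c\pm1)=\lambda^{T-k-1}\sin\frac{\pi}{m}\Big(1\pm\sin\frac{\pi c}{m}\Big)\ge0 .
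\]
Hence the sets $\{\phi>t\}$ and $\{\psi>t\}$ are closed for every $t$. We write each function as the integral of the indicators of these sets and apply \eqref{eq:track}:
\[
\sum_{(k,c)\in\Q}w(k,c)\,s(k,c)=\int_0^M\Big(\Sigma(\{\phi>t\})-\Sigma(\{\psi>t\})\Big)\,dt .
\]
The integrand is at most $\Delta$ in absolute value.
\end{proof}

\begin{lemma}[\textbf{The second arrow $s\to y$}]\label{lem:second}
For $k=0,\ldots,T-1$,
\[
\ip{h(k+1)}{y(k+1)}\ \ge\ \lambda\,\ip{h(k)}{y(k)}+\sum_{c:\,(k+1,c)\in\Q}\cos\frac{\pi c}{m}\;s(k+1,c).
\]
\end{lemma}

\begin{proof}
By the definition of the sources, the last sum equals $\ip{h(k+1)}{y(k+1)-y(k)}$. It remains to show that $\ip{h(k+1)}{y(k)}\ge\lambda\ip{h(k)}{y(k)}$.

Let $(k,c)\in\Q$. Cell $c$ of $\sigma(k)$ lies in $\Bl(k+1,c-1)$, and cell $c+1$ lies in $\Bl(k+1,c+1)$. So the agents of $\Bl(k,c)$ contribute to $\ip{h(k+1)}{y(k)}$ the amount
\begin{align*}
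&\cos\frac{\pi(c-1)}{m}\,Y_c(k)+\cos\frac{\pi(c+1)}{m}\,Y_{c+1}(k)\\
&\qquad=\lambda\cos\frac{\pi c}{m}\big(Y_c(k)+Y_{c+1}(k)\big)
+\sin\frac{\pi}{m}\sin\frac{\pi c}{m}\big(Y_c(k)-Y_{c+1}(k)\big).
\end{align*}
The first terms add up over $c$ to $\lambda\ip{h(k)}{y(k)}$. The second term vanishes for $c\in\{0,m\}$, and it is nonnegative for the other $c$ by \eqref{eq:order}.
\end{proof}

\subsection{The Lower Bound}

We now compose the arrows in \eqref{eq:arrows}.

\begin{proposition}[\textbf{Communication contracts by at most $\lambda$ per round}]\label{prop:gen}
For every protocol, input and initial arrangement, the run on the paths $G(0),\ldots,G(T-1)$ satisfies
\[
\ip{h(T)}{\E x(T)}\ \ge\ \lambda^T\ip{h(0)}{\iso}-\Big(2+\frac{\pi T}{m}\Big)\Delta .
\]
\end{proposition}

\begin{proof}
We have $\ip{h(0)}{y(0)}=\ip{h(0)}{\iso}+\sum_c\cos(\pi c/m)\,s(0,c)$. Iterating Lemma~\ref{lem:second} gives
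\[
\ip{h(T)}{y(T)}\ge\lambda^T\ip{h(0)}{\iso}+\sum_{(k,c)\in\Q}w(k,c)\,s(k,c).
\]
Apply Lemma~\ref{lem:first} and recall that $y(T)=\E x(T)$.
\end{proof}

\begin{theorem}[\textbf{Lower bound for averaging}]\label{thm:main}
Let Assumptions \ref{ass:local} and \ref{ass:drift} hold. There are an input $a\in[-1,1]^n$ with $\bar a=0$ and $\|a\|^2=n/2$, and a deterministic sequence of paths, such that
\[
\E\|x(T)\|\ \ge\ \Big[\cos^T\frac{\pi R}{n}-4\theta\Big(3+\frac{\pi RT}{n}\Big)\Big]\,\|a\| .
\]
\end{theorem}

\begin{proof}
An isolated agent sees only its own state, so $\iso_i=g_i(a_i)$ for some function $g_i$. Assumption~\ref{ass:drift}, applied to the empty graphs and all inputs, gives
\[
\sum_i\sup_{|t|\le1}\big(g_i(t)-t\big)\le\theta n,
\qquad
\sum_i\inf_{|t|\le1}\big(g_i(t)-t\big)\ge-\theta n .
\]
Hence $\sum_i|g_i(a_i)-a_i-g_i(0)|\le2\theta n$ for every $a\in[-1,1]^n$.

The vector $h(0)$ depends only on the initial arrangement. By \eqref{eq:h}, its mean over all arrangements is zero. Choose an arrangement with $\sum_ih_i(0)g_i(0)\ge0$, and take $a=h(0)$. Then
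\[
\ip{h(0)}{\iso}\ \ge\ \|a\|^2+\sum_ia_ig_i(0)-2\theta n\ \ge\ \frac n2-2\theta n .
\]
Assumption~\ref{ass:drift} also gives $\Delta\le2\theta n$. Proposition~\ref{prop:gen} now yields
\begin{equation}\label{eq:inner}
\ip{h(T)}{\E x(T)}\ \ge\ \frac n2\Big[\lambda^T-4\theta\Big(3+\frac{\pi T}{m}\Big)\Big].
\end{equation}
The left side is at most $\sqrt{n/2}\;\E\|x(T)\|$ by \eqref{eq:h}, and $\|a\|=\sqrt{n/2}$.
\end{proof}

\begin{remark}[\textbf{Only local rewiring is used}]
Consecutive paths differ by reversals of disjoint segments of $2R$ agents. For $R=1$, neighboring agents merely swap places.
\end{remark}

\begin{remark}[\textbf{$B$-connected sequences}]
Suppose that only the union of the graphs in each window of $B$ rounds must be connected. Use a path in the last round of each window and empty graphs otherwise. The computation in the empty rounds can be absorbed into the update maps, so Theorem~\ref{thm:main} holds with $\lfloor T/B\rfloor$ in place of $T$ in the bracket. For constant $R$, conservative protocols then need $\Omega(Bn^2\log(1/\varepsilon))$ rounds, which is the order attained in \cite{NOOT}.
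\end{remark}

\begin{remark}[\textbf{Ratio consensus}]
Push-sum \cite{KDG} outputs a ratio $u_i/v_i$, where $\sum_iu_i=\sum_ia_i$, $\sum_iv_i=n$ and $v_i>0$. For any deterministic protocol of this kind, \eqref{eq:inner} applies to $u$ with $\theta=0$ and gives $\|u\|_1\ge\lambda^Tn/2$. Hence $\max_i|u_i/v_i|\ge\lambda^T/2$, although $\bar a=0$.
\end{remark}

\section{Optimal Convergence Times}\label{sec:upper}

The protocols in this section use standard techniques. They show that Theorem~\ref{thm:main} is sharp. We need one known estimate \cite[Lemma 2.2]{Ol}. For a graph with degrees $d_i$, the \emph{lazy Metropolis matrix} is the symmetric stochastic matrix with entry $1/(2\max\{d_i,d_j\})$ on each edge $\{i,j\}$ and with zeros elsewhere off the diagonal. If the graph is connected, the eigenvalues of this matrix on $\one^\perp$ lie in $[0,1-1/(71n^2)]$.

\begin{theorem}[\textbf{Optimal rates of conservative protocols}]\label{thm:rates}
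Let $E^*$ be the infimum of the error on paths over all conservative protocols.
\begin{itemize}
\item[(i)] If $R=1$, then $E^*=\cos^T(\pi/n)$.
\item[(ii)] For every $R$, $\ \cos^T(\pi R/n)\le E^*\le\cosh^{-T}(\pi R/n)$.
\item[(iii)] Let $R\ge2$ and $0<\varepsilon\le1/2$. The least $T$ for which a conservative protocol has error at most $\varepsilon$ on all connected graphs is $\Theta\big((n/R)^2\ln(1/\varepsilon)\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem~\ref{thm:main} with $\theta=0$ and from $\lambda\ge e^{-\pi^2/m^2}$.

For the upper bounds, let $C_d$ be the Chebyshev polynomial of degree $d$, and let $W(k)$ be a symmetric matrix with $W(k)\one=\one$. Starting from $x(0)=a$, iterate
\[
x(k+1)=\frac{C_d(W(k)/\rho)}{C_d(1/\rho)}\,x(k).
\]
This preserves the sum on every graph. If the eigenvalues of $W(k)$ on $\one^\perp$ lie in $[-\rho,\rho]$, it divides the distance to $\bar a\one$ by at least $C_d(1/\rho)$.

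For (i) and (ii), take $d=R$ and $W(k)=I-\frac12L(k)$, where $L(k)$ is the Laplacian of $G(k)$. On a path its eigenvalues are $\cos(\pi j/n)$ for $0\le j<n$, so we may take $\rho=\cos(\pi/n)$. For $R=1$ the iteration is $x(k+1)=W(k)x(k)$, which proves (i). Since $\cos t\cosh t\le1$ on $[0,\pi/2]$, we have $C_R(1/\rho)\ge C_R(\cosh(\pi/n))=\cosh(\pi R/n)$. This proves (ii).

For (iii), the first exchange reveals the degrees. The other $d=R-1$ exchanges apply the lazy Metropolis matrix, with $\rho=1-1/(71n^2)$. The inequality $C_d(t)\ge1+d^2(t-1)$ for $t\ge1$ gives $C_d(1/\rho)\ge1+1/(284m^2)$.
\end{proof}

Both bounds in (ii) have the form $\exp(-(1+o(1))\pi^2R^2T/(2n^2))$ as $R/n\to0$. So even the leading constant is determined.

\begin{theorem}[\textbf{Speed versus drift}]\label{thm:trade}
Let $R\ge2$ and $0<\theta\le1/48$. Among protocols with drift at most $\theta$ and error at most $1/4$ on all connected graphs, the least number $RT$ of exchanges is
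\[
\Theta\Big(\min\Big\{\frac{n^2}{R},\ \frac n\theta\Big\}\Big).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main}, together with $12\theta\le1/4$ and $\lambda^T\ge1-\pi^2T/(2m^2)$, gives
\[
\frac14\ \ge\ \frac34-RT\Big(\frac{\pi^2R}{2n^2}+\frac{4\pi\theta}{n}\Big).
\]
Thus $RT\ge(\pi^2R/n^2+8\pi\theta/n)^{-1}$. The upper bound $O(n^2/R)$ is Theorem~\ref{thm:rates}(iii).

For the upper bound $O(n/\theta)$ we count levels as in \cite{VL}. In each exchange an agent forwards all the inputs and levels that it knows. For $j\ne i$, let $\ell_{ij}$ be the largest level of $j$ known to $i$, with $\ell_{ij}=-1$ if $i$ has not heard from $j$. The level of $i$ is $\ell_i=1+\min_{j\ne i}\ell_{ij}$.

Levels never decrease, so $\ell_i\le1+\ell_j$ for all $i,j$ on every graph sequence. An agent with $\ell_i\ge1$ knows $\bar a$. With $\Lambda=\lceil1/(2\theta)\rceil$, agent $i$ outputs
\[
x_i=a_i+\frac{\min\{\ell_i,\Lambda\}}{\Lambda}\,(\bar a-a_i).
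\]
The fractions take at most two values, which differ by $1/\Lambda$, and $\sum_i(\bar a-a_i)=0$. So the sum of the outputs differs from $n\bar a$ by at most $\frac1{2\Lambda}\sum_i|a_i-\bar a|\le\frac n{2\Lambda}\le\theta n$.

On connected graphs, information reaches every agent within $n-1$ exchanges. The smallest level therefore rises at least once in every $n-1$ exchanges. After $(n-1)\Lambda$ exchanges all outputs equal $\bar a$. Rounding this number up to a multiple of $R$ keeps it $O(n/\theta)$.
\end{proof}

\section{Load Balancing and Routing with Indivisible Tokens}\label{sec:tokens}

In the problem of \cite{AALPR}, agent 1 starts with $n$ tokens, and every agent should end with exactly one. Tokens move along edges and cannot be copied. A scheduler that sees the current graph needs only $n-1$ rounds: in each round it shifts tokens along a shortest route from agent 1 to the nearest empty agent.

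A distributed algorithm may be specified only for connected graphs. We complete it by letting an agent keep its tokens whenever its observations are impossible on such graphs. If $x_i(T)$ is the number of tokens at agent $i$, then $\one^\top x(T)$ is the same on every graph sequence, so $\Delta=0$.

\begin{theorem}[\textbf{Distributing tokens against an oblivious adversary}]\label{thm:tokens}
\leavevmode
\begin{itemize}
\item[(i)] For every randomized distributed algorithm and every $T$, there is a deterministic sequence of paths on which
\[
\Pr\big(x(T)\ne\one\big)\ \ge\ \tfrac12\,e^{-\pi^2R^2T/n^2}.
\]
This holds even if an edge may carry any number of tokens.
\item[(ii)] There is an algorithm with $R=5$, sending at most one token over each edge in each direction per round, such that on every deterministic sequence of connected graphs
\[
\Pr\big(x(T)\ne\one\big)\ \le\ n\,e^{-T/(36n^2)}.
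\]
\end{itemize}
In particular, for constant $R\ge5$, success with probability $1-1/n$ takes $\Theta(n^2\log n)$ rounds.
\end{theorem}

\begin{proof}
(i) We have $\iso=ne_1$. Put agent 1 in the first position, so that $h_1(0)=1$. By Proposition~\ref{prop:gen} and \eqref{eq:h},
\[
n\lambda^T\le\ip{h(T)}{\E x(T)-\one}\le\E\|x(T)-\one\|_1\le2n\Pr\big(x(T)\ne\one\big).
\]

(ii) Each agent has one slot. Agent 1 fills its slot and keeps the other $n-1$ tokens in reserve. In each round the agents learn their neighbors, exchange degrees, and form a random matching as follows. Put $D_{ij}=\max\{d_i,d_j\}$. Each agent is a proposer or a listener, with probability $1/2$ each. A proposer $i$ chooses at most one neighbor, choosing $j$ with probability $1/(2D_{ij})$. A listener accepts if it receives exactly one proposal. Matched agents swap the contents of their slots. Agent 1 then refills its slot if it is empty. These steps take five exchanges.

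The probability that some neighbor other than $i$ proposes to $j$ is at most $1/4$. So an edge $\{i,j\}$ is matched with a probability $p_{ij}$ satisfying
\[
\frac1{6D_{ij}}\le\frac{3}{16D_{ij}}\le p_{ij}\le\frac1{4D_{ij}} .
\]
Let $P(k)$ be the symmetric stochastic matrix with these off-diagonal entries in round $k$. It is diagonally dominant and hence positive semidefinite. Each of the $n-1$ initial vacancies moves as a Markov chain with matrices $P(k)$, and it disappears on reaching agent 1. When all vacancies have disappeared, $x=\one$.

Let $z_1=0$, and take a shortest route from agent 1 to agent $i$ in $G(k)$. Every agent is adjacent to at most three agents of this route, so the degrees along it add up to at most $3n$. The numbers $1/p_{jl}$ over its edges therefore add up to at most $36n$. By the Cauchy--Schwarz inequality,
\[
z_i^2\le36n\sum_{\{j,l\}}p_{jl}(z_j-z_l)^2=36n\,z^\top(I-P(k))z .
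\]
Summing over $i$ shows that $P(k)$, with row and column 1 deleted, has spectral norm at most $1-1/(36n^2)$. The expected number of vacancies after $T$ rounds is thus at most $n(1-1/(36n^2))^T$.
\end{proof}

The same obstruction applies to a single token.

\begin{corollary}[\textbf{Routing one packet}]
Suppose that a packet must travel from agent $1$ to agent $n$ without being copied. For every randomized distributed algorithm and every $T$, there is a deterministic sequence of paths on which the packet is undelivered at time $T$ with probability at least $\cos^{T+1}(\pi R/n)$.
\end{corollary}

\begin{proof}
We may assume that agent $n$ keeps the packet once it arrives. Let $x(T)=e_j-e_n$, where $j$ holds the packet. Then $\Delta=0$ and $\iso=e_1-e_n$. Place agent 1 first and agent $n$ last, so that $\ip{h(0)}{\iso}\ge1+\lambda\ge2\lambda$. Since $\ip{h(T)}{\E x(T)}\le2\Pr(j\ne n)$, Proposition~\ref{prop:gen} gives the claim.
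\end{proof}

\section{Dynamic Tracking and Distributed Optimization}\label{sec:opt}

In dynamic average tracking, agent $i$ observes a signal $r_i(k)$ with $r_i(0)=0$ and maintains an estimate $v_i(k)$. Call a tracker \emph{exact} if $\one^\top v(k)=\one^\top r(k)$ for all signals and all graph sequences. The tracker of DIGing,
\[
v(k+1)=W(k)v(k)+r(k+1)-r(k),\qquad v(0)=0,
\]
is exact. Take $R=1$ and $W(k)=I-\frac12L(k)$ on paths. If $\|r(k+1)-r(k)\|\le1$ for all $k$, then its error $\|v(k)-\bar r(k)\one\|$ is at most $1/(1-\lambda)$. No redesign improves this gain by more than a factor of 8.

\begin{corollary}[\textbf{Optimality of the tracking gain}]
For every exact tracker there are a signal with $\|r(k+1)-r(k)\|\le1$ for all $k$, a sequence of paths, and a time $T$ such that
\[
\E\|v(T)-\bar r(T)\one\|\ge\frac1{8(1-\lambda)} .
\]
\end{corollary}

\begin{proof}
Given an input $a$, run the tracker on $r(k)=ka/\sqrt{n/2}$ and output $x(T)=\sqrt{n/2}\;v(T)/T$. This protocol is conservative. For the input of Theorem~\ref{thm:main}, the increments of $r$ have norm 1, we have $\bar r=0$, and $\E\|v(T)\|\ge T\lambda^T$. Take $T=\lfloor1/(1-\lambda)\rfloor$. Since $\lambda\ge1/2$, we have $T\ge1/(2(1-\lambda))$ and $\lambda^T\ge1/4$.
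\end{proof}

Finally, consider the minimization of $\sum_if_i$ with $f_i(x)=\frac12(x-a_i)^2$. This problem has condition number one and minimizer $\bar a$. Call a deterministic method \emph{linear} if all its variables are built from $a$ by two operations:
\begin{itemize}
\item[(a)] every agent forms the same linear combination of its own variables;
\item[(b)] a stacked variable is multiplied by a matrix $A(k)$ with $\one^\top A(k)=0$, where $A(k)=0$ if $G(k)$ is empty.
\end{itemize}
The coefficients in (a) may depend on $k$, $n$ and $T$, but not on the graphs or the input. The number of variables is unrestricted. The operations of one round must fit into $R$ exchanges. With $A(k)=I-W(k)$, this class includes DIGing started from zero, as well as its variants with momentum or with several mixing steps.

\begin{corollary}[\textbf{Linear gradient methods}]
For every linear method and every $T$, there are an input $a\ne0$ and a sequence of paths such that
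\[
\|x(T)-\bar a\one\|\ge\tfrac12\cos^T(\pi R/n)\,\|a\| .
\]
In particular, no such method converges R-linearly, uniformly over inputs and path sequences, with a ratio below $\cos(\pi R/n)$.
\end{corollary}

\begin{proof}
By induction over the operations, each variable $v$ has a scalar $\gamma_v$ such that $\one^\top v=\gamma_v\one^\top a$ on every graph sequence, and $v=\gamma_va$ on the empty graphs. Let $\gamma$ be the scalar of $x(T)$. Then $\Delta=0$ and $\iso=\gamma a$. If $\gamma\ge1/2$, apply Proposition~\ref{prop:gen} with $a=h(0)$. If $\gamma<1/2$, take $a=\one$. The mean of $x(T)$ is then $\gamma$, so $\|x(T)-\one\|\ge\frac12\|a\|$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We attached a tracking variable to an arbitrary local protocol and used it to steer a time-varying path. This gave the exact optimal rate of conservative averaging on paths, the optimal order of the trade-off between speed and drift, and the complexity of distributing tokens against an oblivious adversary.

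Two questions remain. Our upper bound for general graphs uses $R\ge2$, so the case $R=1$, in which agents cannot learn their neighbors' degrees, is settled only on paths. Also, the protocol that attains $O(n/\theta)$ in Theorem~\ref{thm:trade} uses long messages, and we have not determined the trade-off for short ones.

\end{document}
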